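\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
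\newcommand{\cY}{\mathcal{Y}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\QED}{\emph{Q.E.D.}\bigskip}

\title{\Large\textbf{Elliptic spin Calogero-Moser models\\
from polar actions on loop spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feh\'er and Pusztai asked whether Calogero type models with elliptic
potentials can be described by an infinite dimensional version of
Hamiltonian reduction under polar actions. The question is answered
affirmatively, at both the classical and the quantum level.
Every Hermann action on a compact, simply connected, simple Lie group $G$,
including every twisted conjugation, is lifted to a hyperpolar action of a
group of holomorphic loops on a space of loops or paths in $G^\bC/G$.
The regularized Laplace-Beltrami operator of this space is shown to be
well defined precisely at the critical level. Its reductions are elliptic
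spin Calogero-Moser Hamiltonians, which are essentially self-adjoint and have
discrete spectrum. The classical trajectories are projections of geodesics.
\end{abstract}

\section{Introduction}

Many rational, hyperbolic and trigonometric Calogero type models are
reductions of a free particle on a symmetric space \cite{OP78,KKS,OP81}.
The classical trajectories are then projected geodesics, and the quantum
Hamiltonian is a radial part of the Laplace-Beltrami operator.
Feh\'er and Pusztai \cite{FP} used a general form of this mechanism, based
on \emph{polar actions}. These are isometric actions that possess a section,
i.e., a submanifold meeting all orbits, and meeting them orthogonally
\cite{PT}. If the section is flat, the action is called hyperpolar.
The Hermann actions on a compact Lie group are hyperpolar and give spin
Sutherland models; the twisted conjugations are studied in detail in
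\cite{FP}. That paper ends with the challenge of finding out whether an
infinite dimensional analogue of polar actions can account for
\emph{elliptic} potentials. A related suggestion, to use Kac-Moody algebras,
goes back to Olshanetsky and Perelomov \cite{OP83}.

We here solve this problem for all Hermann actions on simply connected
simple groups. In the simplest case our free particle moves on the space
$\cY$ of loops $y(s)$ of positive matrices of determinant one, equipped with
the $L^2$ metric. The symmetry is conjugation twisted by an
\emph{imaginary rotation of the loop},
\begin{equation}
y(s)\mapsto k(s-\ri\ell)\,y(s)\,k(s+\ri\ell)^{-1},
\end{equation}
where $\ell>0$ and $k$ is an $SU(N)$-valued loop of period $1$ that extends
holomorphically to the strip $|\im z|\le\ell$. This action turns out to be
hyperpolar, and it reduces free motion to motion in a $\wp$ potential with
periods $2\pi$ and $\pi\ri/\ell$. The reader may look at (\ref{twisted}) and
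(\ref{eigen}) for two concrete outcomes.

Elliptic models have long been linked with loop groups, and the closest
earlier works are the following. Krichever \cite{Kr} solved the classical
$A_{N-1}$ model by a Lax matrix with spectral parameter. Gorsky and Nekrasov
\cite{GN} derived that model by a complex reduction based on a current
algebra on a torus. Etingof, Frenkel and Kirillov \cite{EFK} computed radial
parts of Casimir operators on holomorphic and meromorphic equivariant
functions on a complex affine Lie group, and found the untwisted elliptic
spin Hamiltonians at the critical level. Kolb \cite{Kolb} made a radial part
calculation for a symmetric pair of $\widehat{sl}_2$. Elliptic Hamiltonians
twisted by automorphisms occur in \cite{ES,LOZ}, and classical spin models of
$BC_n$ type in \cite{DZ}. A recent Poisson reduction leading to the
relativistic model is given in \cite{AHP}. These constructions do not start
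from a Riemannian manifold with a polar action. The well-known
infinite dimensional polar actions \cite{Terng,Freyn} are gauge actions on
flat spaces of connections, which reduce to the Hermann actions with the
biinvariant metric, and thus to the trigonometric models.

Accordingly, we do not claim that every Hamiltonian below is new as a
differential expression. What is new, as far as we know, is the polar action
and the global reduction theory built on it. Two borrowed ingredients are
essential. One is Donaldson's solution of the Dirichlet problem for flat
Hermitian metrics \cite{Don}, which he also related to factorization in loop
groups. The other is the shift of the level in the Sugawara construction,
familiar from \cite{EFK} and from the $G^\bC/G$ Wess-Zumino-Witten model
\cite{GK}. We also use the old device of writing $\wp$ as a periodized
$1/\sinh^2$ potential (see \cite{Sut}).

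The paper is organized as follows. In Chapter 2 we define the action and
prove that it is hyperpolar, by constructing an equivariant Riemannian
submersion from $\cY$ onto the compact group with a deformed metric
(Theorem 2.3). Chapter 3 deals with the Laplace-Beltrami operator of $\cY$.
Theorem 3.1 shows that its regularization converges and has an anomaly that
vanishes exactly at the critical level. Chapter 4 contains our main results,
Theorems 4.1 and 4.2, which identify the quantum and the classical reduced
systems. Examples are given in Chapter 5, and Chapter 6 comments on what is
left open. Two proofs are placed in the appendices.

\section{A loop group lift of the Hermann actions}

\subsection{Conventions}

Let $G$ be a compact, connected, simply connected, semisimple Lie group with
Lie algebra $\fg$. A bar denotes the conjugation of $G^\bC$ and $\fg^\bC$
that fixes $G$ and $\fg$. We write $\langle\ ,\ \rangle$ for minus the Killing
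form, extended bilinearly, and use it to identify vectors with covectors.
For an orthonormal basis $\{t_i\}$ of $\fg$ and $X\in\fg$ we then have
\begin{equation}\label{cas}
\sum_i[t_i,[X,t_i]]=X,\qquad \tr(\ad X)^2=-|X|^2 .
\end{equation}
We treat two cases together. In each of them a group $\Gamma$ acts on $\bR$,
with fundamental domain $[0,1]$, and acts on $G$ by automorphisms.
\begin{itemize}
\item[(T)] $\Gamma$ is generated by $s\mapsto s+1$, which acts on $G$ by an
arbitrary automorphism $\Theta$. We put $H:=\{(h,\Theta(h))\mid h\in G\}$.
\item[(H)] $\Gamma$ is generated by $s\mapsto -s$ and $s\mapsto 2-s$, which act
on $G$ by involutions $\sigma_0$ and $\sigma_1$, not necessarily commuting.
We put $H:=G^{\sigma_0}\times G^{\sigma_1}$.
\end{itemize}
The group $H$ is connected and acts on $G$ by $(h_0,h_1).x=h_0xh_1^{-1}$.
For simple $G$ these are all the Hermann actions in the sense of \cite{FP},
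and (T) gives the twisted conjugations. We extend the actions of $\Gamma$
holomorphically to $\bC$ and $G^\bC$. Let $|\gamma|$ be the word length, and
set $(-1)^\gamma=1$ for translations and $(-1)^\gamma=-1$ for reflections.

Introduce the spaces of smooth functions
\begin{equation}
\fl:=\{b:\bR\to\fg\mid b(\gamma s)=\gamma b(s)\},\qquad
\cA:=\{v:\bR\to\fg\mid v(\gamma s)=(-1)^\gamma\gamma v(s)\},
\end{equation}
and the pairing $(\xi_1,\xi_2):=\int_0^1\langle\xi_1,\xi_2\rangle\dd s$.
Let $\cG$ be the group of smooth maps $g:\bR\to G^\bC$ for which $g(\gamma s)$
equals $\gamma(g(s))$ if $\gamma$ is a translation, and
$\gamma(\overline{g(s)})$ if $\gamma$ is a reflection. Let $\cL$ be the
subgroup of $G$-valued maps. The Lie algebras of $\cG$ and $\cL$ are
$\fL:=\fl\oplus\ri\cA$ and $\fl$, and the pointwise Cartan decomposition gives
$\cG=\exp(\ri\cA)\cL$. Our configuration space is
\begin{equation}
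\cY:=\cG/\cL .
\end{equation}
It consists of twisted loops in $G^\bC/G$ in case (T), and of paths with ends
on two totally geodesic submanifolds in case (H). We give it the $L^2$ metric,
for which $t\mapsto ge^{\ri tv}\cL$, with $v\in\cA$, is a geodesic of speed
$\|v\|=(v,v)^{1/2}$. A family of maps depending on finitely many real
parameters is called smooth if it is jointly smooth. All differential calculus
on $\cG$ and $\cY$ is understood along such families.

Fix $\ell>0$ and the strip $\bS:=\{z\in\bC\mid|\im z|\le\ell\}$. Let $\cK$
consist of those $k\in\cL$ that extend to smooth maps $\bS\to G^\bC$,
holomorphic in the interior. For such $k$ the map $s\mapsto k(s-\ri\ell)$
belongs to $\cG$. Therefore
\begin{equation}\label{action}
(k.g)(s):=k(s-\ri\ell)\,g(s)
\end{equation}
defines an isometric action of $\cK$ on $\cY$. The homomorphism
\begin{equation}\label{ev}
\cK\to H,\qquad k\mapsto(k(0),k(1))
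\end{equation}
is onto. Indeed, $H$ is connected, and the finite Fourier sums in $\fl$, which
are entire and dense, are mapped onto $\mathrm{Lie}(H)$. We denote the kernel
of (\ref{ev}) by $\cK_0$.

Let $\fa$ be a maximal Abelian subspace of the space of constant elements of
$\cA$. It is known \cite{HPTT,PT} that $\Sigma:=\exp\fa$ is a torus and a
section for the action of $H$ on $G$. If $M\subset H$ is its pointwise
stabilizer, then $W:=N_H(\Sigma)/M$ is finite, and
\begin{equation}\label{cover}
H/M\times\Sigma\to G,\qquad (hM,x)\mapsto h.x
\end{equation}
is a covering with group $W$ over an open dense subset of full measure.

\subsection{A factorization and its variation}

The following statement is derived from Donaldson's theorem in Appendix A.

\head{Proposition 2.1.}
\emph{For every $g\in\cG$ there is a unique pair of smooth maps
$f:\bS\to G^\bC$ and $u:\bR\to G$ such that $f$ is holomorphic in the
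interior, $f(\bar z)=\overline{f(z)}$, $f(0)=e$, and
\begin{equation}\label{fact}
u(s)=f(s-\ri\ell)g(s),\qquad f(\gamma z)=c_\gamma\,\gamma(f(z)),\qquad
u(\gamma s)=c_\gamma\,\gamma(u(s))
\end{equation}
with some constants $c_\gamma\in G$. Smooth families of $g$ give smooth
families of $(f,u)$.}

\bigskip
In terms of this pair we define
\begin{equation}
\Pi(g):=f(1)\in G,\qquad A(g):=u^{-1}u'\in\cA,\qquad U(s):=\Ad_{u(s)},\qquad
O_\gamma:=\Ad_{c_\gamma}\circ\,\gamma .
\end{equation}
The $c_\gamma$ are determined by $x=\Pi(g)$, and $\gamma\mapsto O_\gamma$ is an
orthogonal representation. Its generators are $\Ad_x\Theta$ in case (T), and
$\sigma_0$ and $\Ad_x\sigma_1\Ad_x^{-1}$ in case (H). For $k\in\cK$ and
$l\in\cL$ the pair belonging to $k.gl$ is $(k(0)fk^{-1},k(0)ul)$. Hence
\begin{equation}\label{equiv}
\Pi(k.gl)=k(0)\Pi(g)k(1)^{-1},\qquad A(k.gl)=l^{-1}A(g)l+l^{-1}l'.
\end{equation}
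In particular, $\Pi$ is a map on $\cY$. For the constant map $g=e^{\ri\ell q}$
with $q\in\fa$ we have $f=e^{zq}$ and $u=e^{sq}$, so that
\begin{equation}\label{const}
\Pi(e^{\ri\ell q})=e^q,\qquad A(e^{\ri\ell q})=q .
\end{equation}
The derivatives of $\Pi$, $u$ and $A$ can be written down by means of the
kernels
\begin{equation}
\tau(z):=\frac1{2\ell}\tanh\frac{\pi z}{2\ell},\qquad
\tilde\tau(s):=\mathrm{p.v.}\,\frac1{2\ell}\coth\frac{\pi s}{2\ell},\qquad
\beta(s):=\tau(1-s)+\tau(s).
\end{equation}
The Fourier transforms of $\tau'$ and $\tilde\tau'$ are $\nu/\sinh\ell\nu$ and
$\nu\coth\ell\nu$. Since $\beta$ is the convolution of $\tau'$ with the
indicator function of $[0,1]$, we have $\sum_\gamma\ell\beta(\gamma s)=1$.

\head{Lemma 2.2.}
\emph{Along the curve $ge^{\ri tv}$, with $v\in\cA$ and $x=\Pi(ge^{\ri tv})$,
one has
\begin{align}
\dot xx^{-1}&=\int_\bR\beta(r)U(r)v(r)\,\dd r,\label{varx}\\
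(\dot uu^{-1})(s)&=\int_\bR\big(\tilde\tau(s-r)+\tau(r)\big)U(r)v(r)\,\dd r,
\label{varu}\\
\dot A&=\Lambda v,\qquad \Lambda v:=U^{-1}\big(\tilde\tau'*(Uv)\big).\label{varA}
\end{align}
Here $\Lambda=D\coth\ell D$ with $D=-\ri(\partial_s+\ad A)$, so $\Lambda$ is
symmetric on $\cA$.}

\head{Proof.}
Put $\omega:=\dot ff^{-1}$. By (\ref{fact}), the $\fg$-valued function
$\dot uu^{-1}$ equals $\omega(s-\ri\ell)+\ri Uv$. Thus
$\im\omega(s\pm\ri\ell)=\pm Uv$ and
$\dot uu^{-1}=\operatorname{Re}\omega(s+\ri\ell)$. Moreover $\omega(0)=0$, and
$\im\omega$ is bounded because
$\omega(\gamma z)=\dot c_\gamma c_\gamma^{-1}+O_\gamma\omega(z)$.
The Schwarz integral formula for the strip gives
\[
\omega(z)=\int_\bR\big(\tau(z-r)+\tau(r)\big)U(r)v(r)\,\dd r .
\]
At $z=1$ this is (\ref{varx}). The boundary value of $\tau$ on $\bR+\ri\ell$ is
$\tilde\tau$ plus $\ri$ times the Dirac measure, whence (\ref{varu}).
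Finally, $\dot A=U^{-1}(\dot uu^{-1})'$ and $D=U^{-1}(-\ri\partial_s)U$. \QED

\subsection{Polarity}

\head{Theorem 2.3.}
\emph{The action (\ref{action}) is hyperpolar: the flat, totally geodesic
submanifold $\{e^{\ri\ell q}\cL\mid q\in\fa\}$ of $\cY$ meets every
$\cK$-orbit, and always orthogonally. There is an $H$-invariant Riemannian
metric $\eta_\ell$ on $G$ for which $\Pi:\cY\to G$ is a surjective Riemannian
submersion. The fibres of $\Pi$ are the $\cK_0$-orbits.}

\head{Proof.}
Suppose that $\Pi(g_1)=\Pi(g_2)$. The two factorizations then have the same
$c_\gamma$. Hence $k:=f_2^{-1}f_1\in\cK_0$ and $l:=u_1^{-1}u_2\in\cL$, and
$g_2=k.g_1l$. With (\ref{equiv}) this identifies the fibres. Since
$G=H.\Sigma$ and (\ref{ev}) is onto, it follows from (\ref{equiv}) and
(\ref{const}) that $\Pi$ is onto and that every $\cK$-orbit contains a point
$e^{\ri\ell q}\cL$.

At this point, the scalar product of $q_1\in\fa$ with the orbit direction
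generated by $b\in\mathrm{Lie}(\cK)$ is
$\int_0^1\im\langle b(s-\ri\ell),q_1\rangle\dd s$. The integrand is
$\Gamma$-invariant, so this is its mean value over a period. By Cauchy's theorem
we may move the contour to the real axis, where $b$ is $\fg$-valued.
The result is zero.

We trivialize $TG$ by right translations. Since
$(Uv)(\gamma s)=(-1)^\gamma O_\gamma(Uv)(s)$, the adjoint of (\ref{varx})
sends $X\in\fg$ to
\begin{equation}\label{adj}
(\dd\Pi^*X)(s)=U(s)^{-1}\sum_{\gamma}(-1)^\gamma\beta(\gamma s)\,O_\gamma^{-1}X ,
\end{equation}
which belongs to $\cA$. The sum is the convolution of $\tau'$ with a step
function that equals $X$ on $(0,1)$ and is periodic up to an orthogonal
transformation. The Fourier transform of $\tau'$ has no real zero, so
expansion in a Fourier series shows that $\dd\Pi^*$ is injective. Therefore
$\dd\Pi$ is onto, and $\Pi$ has smooth local sections. The positive operator
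$Q:=\dd\Pi\,\dd\Pi^*$ is constant on the fibres, because they are orbits of
isometries preserving $\Pi$. It is the inverse of the required metric
$\eta_\ell$, whose $H$-invariance follows from (\ref{equiv}). \QED

We shall also need the infinitesimal form of the statement on the fibres.
If $\dd\Pi(v)=0$, then all $\dot c_\gamma$ vanish, and so $b:=-f^{-1}\dot f$
lies in $\mathrm{Lie}(\cK_0)$. By (\ref{fact}),
$\ri v=\Ad_g^{-1}b(s-\ri\ell)+u^{-1}\dot u$. Thus $\ker\dd\Pi$ is the tangent
space of the $\cK_0$-orbit.

\section{How to define the Laplace-Beltrami operator?}

For $\xi\in\fL$ and a function $F$ on $\cG$ put
$\partial_\xi F(g):=\frac{\dd}{\dd t}F(ge^{t\xi})|_{t=0}$. Let $\{e_j\}$ be an
orthonormal basis of $\cA$ with $e_j''=-\nu_j^2e_j$ and $\nu_j\ge0$.
As for a finite dimensional symmetric space, the Laplace-Beltrami operator
should be $\sum_j\partial_{\ri e_j}^2$ acting on right $\cL$-invariant
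functions. We shall see that the regularized sum fails to preserve
$\cL$-invariance, and that the failure is repaired by a central extension
of $\fL$.

For $\kappa\in\bR$ and $\xi=b+\ri v\in\fL$ define
\begin{equation}\label{J}
J_\xi:=\partial_\xi+\kappa\,(A,v).
\end{equation}
By (\ref{equiv}) and (\ref{varA}), $\partial_\xi A=b'+[A,b]+\Lambda v$.
In a commutator the terms with $\Lambda$ cancel by symmetry, and those with
$[A,b]$ add up to $\kappa(A,\im[\xi_1,\xi_2])$. What remains is
$\kappa(b_1',v_2)-\kappa(b_2',v_1)$. Hence
\begin{equation}\label{KM}
[J_{\xi_1},J_{\xi_2}]=J_{[\xi_1,\xi_2]}+\kappa\im(\xi_1',\xi_2).
\end{equation}
We now set
\begin{equation}\label{Lap}
\Delta_\kappa F(g):=\lim_{\epsilon\downarrow0}\sum_je^{-\epsilon\nu_j^2}
\big(J_{\ri e_j}^2-\kappa\nu_j\big)F(g).
\end{equation}
The subtracted term only shifts the zero of the energy, and the second order
part does not depend on $\kappa$.

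The dependence of (\ref{J}) on $\ell$, through $A$, is merely a choice of gauge.
Suppose that $\kappa(A,v)$ is replaced by another real one-form on $\cG$ that
vanishes along $\fl$ and yields (\ref{KM}). The difference is closed and vanishes
along the orbits of $\cL$, and $\cL$ is connected because $H$ is connected and
$G$ is simply connected. So the difference is the differential of a function on
the contractible space $\cY$, and (\ref{Lap}) changes by conjugation with a
positive function. In this sense (\ref{Lap}) is independent of $\ell$ and
invariant under the whole of $\cG$. The gauge (\ref{J}) is adapted to $\cK$:
by (\ref{equiv}), every $J_\xi$ commutes with the action (\ref{action}).

By Theorem 2.3, the smooth $\cK_0$-invariant functions on $\cY$ are the functions
$\phi\circ\Pi$ with $\phi\in C^\infty(G)$. These are the wave functions needed
for the reduction.

\head{Theorem 3.1.}
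\emph{For $F=\phi\circ\Pi$ the limit (\ref{Lap}) exists at every $g\in\cG$, and
\begin{equation}\label{anom}
\Delta_\kappa F=(\cD_\kappa\phi)\circ\Pi+
\Big(\kappa+\frac1{2\pi}\Big)\Big(2\,\partial_{\ri A}F+\kappa\|A\|^2F\Big).
\end{equation}
Here $\cD_\kappa$ is a second order differential operator on $G$ with smooth real
coefficients and with the principal symbol of the Laplace-Beltrami operator of
$\eta_\ell$. The function $\Delta_\kappa F$ descends to $\cY$ for all $\phi$ if
and only if $\kappa=-1/(2\pi)$.}

\head{Proof.}
By (\ref{varA}),
\begin{equation}\label{Jsq}
J_{\ri v}^2F=\partial_{\ri v}^2F+2\kappa(A,v)\partial_{\ri v}F
+\kappa^2(A,v)^2F+\kappa(\Lambda v,v)F .
\end{equation}
Let $X$ be the right hand side of (\ref{varx}), and let $\nabla_X$ be the
corresponding right invariant vector field on $G$. Then
\[
\partial_{\ri v}^2F=\nabla_X^2\phi+\nabla_{\dot X}\phi,\qquad
\dot X=\int_\bR\beta\,[\dot uu^{-1},Uv]\,\dd s .
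\]
We write $X_j$ and $\dot X_j$ when $v=e_j$. By Parseval's formula, the terms
$\nabla_{X_j}^2\phi$ and the two middle terms of (\ref{Jsq}) contribute to
(\ref{Lap}) the amount
\begin{equation}\label{easy}
\sum_{i,k}\langle t_i,Qt_k\rangle\nabla_{t_i}\nabla_{t_k}\phi
+2\kappa\,\partial_{\ri A}F+\kappa^2\|A\|^2F .
\end{equation}
It remains to sum $\dot X_j$ and $(\Lambda e_j,e_j)-\nu_j$.

Let $h_\epsilon$ be the heat kernel on $\bR$. The method of images and
(\ref{fact}) give
\begin{equation}\label{images}
\begin{split}
C_\epsilon(s,r)&:=\sum_je^{-\epsilon\nu_j^2}\,(Ue_j)(s)\,
\langle(Ue_j)(r),\,\cdot\,\rangle\\
&\phantom{:}=\sum_\gamma(-1)^\gamma h_\epsilon(s-\gamma r)\,\Psi_\gamma(s,r)\,O_\gamma,
\qquad \Psi_\gamma(s,r):=U(s)U(\gamma r)^{-1}.
\end{split}
\end{equation}
For $C\in\mathrm{End}(\fg)$ put $\br C:=\sum_i[t_i,Ct_i]$. Introduce on $\bR^2$
the distributions
\[
\cT_1:=\beta(s)\big(\tilde\tau(s-r)+\tau(r)\big),\qquad
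\cT_0:=\ell\beta(s)\,\tilde\tau'(s-r).
\]
Lemma 2.2 and $\sum_\gamma\ell\beta(\gamma s)=1$ show that
\begin{equation}\label{sums}
\sum_je^{-\epsilon\nu_j^2}\dot X_j=\cT_1[\br C_\epsilon],\qquad
\sum_je^{-\epsilon\nu_j^2}(\Lambda e_j,e_j)=\cT_0[\tr C_\epsilon].
\end{equation}

\emph{The terms with $\gamma\ne1$.}
In the region $|s-r|\ge\frac14$ both $\cT_n$ are smooth and decay exponentially
in $|s|+|r|$. Near the diagonal they are sums of products of a fixed
distribution in $s-r$ with a smooth function that decays exponentially, together
with its derivatives. The function $\Psi_\gamma$ is the identity on the line
$s=\gamma r$, and each of its derivatives is bounded uniformly in $\gamma$.
For a translation this line misses the diagonal. For a reflection it is
perpendicular to the diagonal, and we integrate first over $s-r$ at fixed $s+r$,
obtaining a continuous, exponentially decaying function of $s+r$.
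In both cases
\[
\lim_{\epsilon\downarrow0}\cT_n\big[h_\epsilon(s-\gamma r)\Psi_\gamma\big]
=d_n(\gamma)\,\mathrm{id},
\]
with real numbers $d_n(\gamma)$ independent of $g$. The distance of the line from
the origin grows linearly with $|\gamma|$. Hence the expression under the limit
is $O(e^{-c|\gamma|})$ for some $c>0$, uniformly for $\epsilon\le1$, and the limit
commutes with the sum over $\gamma$. The contributions to the two sums in
(\ref{sums}) are thus
\begin{equation}\label{reg}
Y_1(x):=\sum_{\gamma\ne1}(-1)^\gamma d_1(\gamma)\br O_\gamma,\qquad
N_0(x):=\sum_{\gamma\ne1}(-1)^\gamma d_0(\gamma)\tr O_\gamma .
\end{equation}
These depend only on $x=\Pi(g)$. They are smooth on all of $G$, since the
derivatives of $O_\gamma$ in $x$ grow at most polynomially with $|\gamma|$.

\emph{The term with $\gamma=1$.}
Near the diagonal, $\Psi_1=\exp\ad\big((s-r)(UA)(s)+O((s-r)^2)\big)$.
By (\ref{cas}),
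\[
\br\Psi_1=(s-r)UA+O((s-r)^2),\qquad
\tr\Psi_1=\dim\fg-\tfrac12(s-r)^2|A|^2+O(|s-r|^3).
\]
The functions $s\tilde\tau(s)$ and $s^2\tilde\tau'(s)$ are smooth, with values
$1/\pi$ and $-1/\pi$ at $0$. So the contributions to the two sums are
\[
\frac1\pi\int_\bR\beta\,UA\,\dd s+o(1),\qquad
\dim\fg\cdot\tilde\tau'[h_\epsilon]+\frac1{2\pi}\|A\|^2+o(1).
\]
By (\ref{varx}), the first adds $\frac1\pi\partial_{\ri A}F$ to $\Delta_\kappa F$.
The divergent part of the second is independent of $g$. At $g=e$ we have $A=0$
and $(\Lambda e_j,e_j)=\nu_j\coth\ell\nu_j$, and the series
$\sum_j(\nu_j\coth\ell\nu_j-\nu_j)$ converges. Comparing $g$ with $e$, we get
\[
\lim_{\epsilon\downarrow0}\sum_je^{-\epsilon\nu_j^2}\big((\Lambda e_j,e_j)-\nu_j\big)
=N_0(x)+\frac1{2\pi}\|A\|^2+\mathrm{const}.
\]
Together with (\ref{easy}) this proves (\ref{anom}), with
\[
\cD_\kappa=\sum_{i,k}\langle t_i,Qt_k\rangle\nabla_{t_i}\nabla_{t_k}
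+\nabla_{Y_1}+\kappa(N_0+\mathrm{const}).
\]

Finally, let $\kappa\ne-1/(2\pi)$. Choose a real $\phi$ that vanishes at $\Pi(g)$
and has $v:=\dd\Pi^*\dd\phi\ne0$ at $g$. If $\Delta_\kappa F$ descended to $\cY$,
then $(A(gl),\Ad_l^{-1}v)$ would be independent of $l\in\cL$. Differentiating
with respect to $l$ gives $(b',\Ad_l^{-1}v)=0$ for all $b\in\fl$. Thus
$\Ad_l^{-1}v$ would be constant in $s$ for every $l$. This is impossible, since
$l$ can be varied freely on a subinterval of $(0,1)$ and $\fg$ has no centre. \QED

From now on we put
\begin{equation}
\kappa:=-\frac1{2\pi},\qquad \Delta_\cY:=\Delta_\kappa,\qquad \cD:=\cD_\kappa,
\end{equation}
and call $\Delta_\cY$ the Laplace-Beltrami operator of $\cY$. Since it commutes
with $\cK$, the operator $\cD$ commutes with $H$.

\head{Remark 3.2.}
Take $\Theta=\mathrm{id}$, $\xi_1=e^{-2\pi\ri ns}X_1$ and
$\xi_2=e^{2\pi\ri ns}X_2$. The central term in (\ref{KM}) is then $-n/2$ times
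the Killing product of $X_1$ and $X_2$, plus the complex conjugate. So our value
of $\kappa$ is the usual critical level.

\section{The reduced systems}

\subsection{Affine roots}

For $q\in\fa$, the operators $D_q:=-\ri(\partial_s+\ad q)$ preserve the real
vector space $\fL$ and commute with each other. They are symmetric for the scalar
product $\operatorname{Re}(\xi_1,\bar\xi_2)$, and Fourier series diagonalize them.
Their joint eigenvalues are real affine functions
\[
a(q)=\alpha(q)+\nu .
\]
Below, $\alpha$ and $\nu$ always denote the two parts of $a$. Let $\fL_a$ be the
joint eigenspace, $m_a:=\dim_\bR\fL_a$, and let $R$ be the set of $a\ne0$ with
$m_a>0$. We have $\fL_0=\fm\oplus\ri\fa$, where $\fm\cong\mathrm{Lie}(M)$ consists
of the constant elements of $\fl$ that commute with $\fa$. Conjugation maps
$\fL_a$ onto $\fL_{-a}$, and multiplication by $e^{2\pi\ri s}$ maps it onto
$\fL_{a+2\pi}$. The elements of $R$ fall into finitely many classes modulo
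$2\pi\bZ$. Let $\bar R$ be the set of the non-zero classes. Let $R_+$ contain one
element of each pair $\pm a\in R$, chosen so that $\nu\ge0$.

In $\fL_a$, for $a\in R$, choose an orthogonal basis $T_{a,j}-\ri E_{a,j}$ of
vectors of length $\sqrt2$, with $T_{a,j}\in\fl$ and $E_{a,j}\in\cA$. These are
entire functions of $s$. The $E_{a,j}$ with $a\in R_+$, together with an
orthonormal basis of $\fa$, form a basis $\{e_j\}$ of the kind used in
(\ref{Lap}). Omitting the indices, we have
\begin{equation}\label{su2}
[q,T]=\alpha(q)E,\qquad[q,E]=-\alpha(q)T,\qquad[T,E]=\alpha\in\fa .
\end{equation}
The last relation holds because $2\ri[T,E]=[T-\ri E,T+\ri E]\in\fL_0$ and
$([T,E],q)=([q,T],E)$. We define
\begin{equation}
S_{a,j}:=\big(T_{a,j}(0),T_{a,j}(1)\big)\in\mathrm{Lie}(H),\qquad
\Omega_a:=\sum_jS_{a,j}^2 ,
\end{equation}
the latter in the enveloping algebra. The element $\Omega_a$ is independent of the
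basis and $M$-invariant, and $\Omega_{-a}=\Omega_a=\Omega_{a+2\pi}$.
For $a\in2\pi\bZ$ the $S_{a,j}$ lie in $\mathrm{Lie}(M)$. Finally, put
\begin{equation}
\cP(t):=\sum_{n\in\bZ}\frac{\ell^2}{\sinh^2\ell(t+2\pi n)} .
\end{equation}
Up to an additive constant, $\cP$ is the Weierstrass function with periods $2\pi$
and $\pi\ri/\ell$.

\subsection{Quantum reduction}

Let $(\rho,V)$ be a finite dimensional unitary representation of $H$, viewed as a
representation of $\cK$ through (\ref{ev}). As in \cite{FP}, the reduction consists
in restricting the Laplace-Beltrami operator to the equivariant $V$-valued
functions. By Theorem 2.3 these form the space
\begin{equation}\label{dom}
C^\infty(\cY,V)^\cK\cong C^\infty(G,V)^H .
\end{equation}

\head{Theorem 4.1.}
\emph{There is a smooth positive measure $\mu$ on $G$, unique up to a constant
factor, for which $\cD$ is symmetric. For every $(\rho,V)$ the operator
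$\Delta_\cY$ with domain (\ref{dom}) is essentially self-adjoint in
$L^2(G,V,\mu)^H$, and its closure has compact resolvent.}

\emph{Write the pullback of $\mu$ by (\ref{cover}) as $\delta(q)\,\dd h\,\dd q$.
Then $\phi\mapsto\delta^{1/2}\phi|_\Sigma$ is, up to a constant factor, a unitary
map onto $L^2(\Sigma,V^M,\dd q)^W$. It carries $\ell^2\Delta_\cY$ into the elliptic
spin Calogero-Moser operator
\begin{equation}\label{main}
\Delta_{\mathrm{red}}=\Delta_\fa+\frac12\sum_{a\in\bar R}
\Big(\rho(\Omega_a)-\frac{|\alpha|^2}4\,m_a(m_a+2m_{2a}-2)\Big)\cP(a(q))+c_0 ,
\end{equation}
where $\Delta_\fa$ is the flat Laplacian and the constant $c_0$ does not depend
on $\rho$.}

\head{Proof.}
Take any $\phi\in C^\infty(G)$, and put $F=\phi\circ\Pi$ and
$\varphi(h,q):=\phi(h.e^q)$. The $S_{a,j}$ act on $\varphi$ as left invariant
vector fields of $H$. We compute at $g=k.e^{\ri\ell q}$, where $k$ is mapped to $h$
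by (\ref{ev}) and no $a\in R$ vanishes at $q$. For $T=T_{a,j}$ we have
$(ke^{tT}).e^{\ri\ell q}=ge^{t\xi}$ with
\[
\xi=e^{\ell D_q}T=\cosh(\ell a)\,T-\ri\sinh(\ell a)\,E .
\]
Hence $\partial_\xi F=S_{a,j}\varphi$ and $\partial_\xi^2F=S_{a,j}^2\varphi$.
Now $\partial_TF=0$ identically, so (\ref{su2}) gives
$\partial_T\partial_{\ri E}F=\partial_{\ri\alpha}F=\ell^{-1}\langle\alpha,\partial_q\rangle\varphi$,
where $\partial_q$ is the gradient on $\fa$. Therefore
\begin{equation}\label{rad}
\partial_{\ri E}F=-\frac{S_{a,j}\varphi}{\sinh\ell a},\qquad
\partial_{\ri E}^2F=\frac{S_{a,j}^2\varphi}{\sinh^2\ell a}
+\frac{\coth\ell a}{\ell}\,\langle\alpha,\partial_q\rangle\varphi .
\end{equation}
At $g$ we also have $A=q$, $(A,E)=0$ and $\Lambda E=a\coth(\ell a)E$.
We insert these relations into (\ref{Jsq}) and (\ref{Lap}), and obtain
\begin{equation}\label{rad1}
\ell^2\cD=(\partial_q+\kappa\ell q)^2+2\langle\Xi,\partial_q+\kappa\ell q\rangle
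+\kappa B+\sum_{a\in R_+}\frac{\ell^2\,\Omega_a}{\sinh^2\ell a},
\end{equation}
where
\begin{equation}\label{XiB}
\Xi:=\Xi_0+\frac\ell2\sum_{a\in R_+}m_a(\coth\ell a-1)\,\alpha,\qquad
B:=\ell^2\sum_{a\in R_+}m_a\,\nu\,(\coth\ell a-1).
\end{equation}
All three series converge exponentially. The constant vector $\Xi_0$ is the limit
of $\frac\ell2\sum_{R_+}m_ae^{-\epsilon\nu^2}\alpha$, which exists because
(\ref{Lap}) does. Completing the square gives
\begin{equation}\label{rad2}
\ell^2\cD=(\partial_q+Z)^2-\cV+\sum_{a\in R_+}\frac{\ell^2\,\Omega_a}{\sinh^2\ell a},
\end{equation}
\begin{equation}\label{ZV}
Z:=\Xi+\kappa\ell q,\qquad
\cV:=\langle\Xi,\Xi\rangle+\operatorname{div}\Xi-\kappa B .
\end{equation}

The field $Z$ is locally a gradient, and each $\Omega_a$ is symmetric for the Haar
measure. So on an open dense subset of $G$ the operator $\cD$ is locally symmetric
for a measure $\delta\,\dd h\,\dd q$ with $\partial_q\log\delta=2Z$. On the other
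hand, by Theorem 3.1 we can write $\cD=\Delta_{\eta_\ell}+Y+N$, with a vector field
$Y$ and a function $N$ that are real and smooth on all of $G$. Such an operator is
symmetric for $e^\psi\mathrm{vol}_{\eta_\ell}$ exactly when
$Y=\operatorname{grad}\psi$. The one-form dual to $Y$ is therefore closed on a
dense set, and hence everywhere. It is exact since $G$ is simply connected.
This proves the existence and uniqueness of $\mu$. By uniqueness and the
compactness of $H$, the measure $\mu$ is $H$-invariant.

A symmetric elliptic operator on a closed manifold is essentially self-adjoint on
the smooth functions and has compact resolvent. Averaging over $H$ carries both
properties to the equivariant $V$-valued functions. The assertion about unitarity
follows from the covering (\ref{cover}), and conjugation by $\delta^{1/2}$ turns
$(\partial_q+Z)^2$ into $\Delta_\fa$. In Appendix B we prove that
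\begin{equation}\label{measure}
\cV=\cV_0+\mathrm{const},\qquad
\cV_0:=\sum_{a\in R_+}\frac{|\alpha|^2}4\,m_a(m_a+2m_{2a}-2)\,
\frac{\ell^2}{\sinh^2\ell a}.
\end{equation}
On equivariant functions $\Omega_a$ acts as $\rho(\Omega_a)$, which vanishes on
$V^M$ if $a\in2\pi\bZ$. We get (\ref{main}) by writing
$\sum_{R_+}=\frac12\sum_R$ and summing over each class modulo $2\pi\bZ$. \QED

\subsection{Classical reduction and the projection method}

Let $\cN$ be the set of pairs $(g,v)\in\cG\times\cA$ for which $v$ is orthogonal to
the $\cK_0$-orbit. This is the momentum constraint
\begin{equation}\label{constraint}
\im\int_0^1\langle\Ad_{g(s)}v(s),\,b(s-\ri\ell)\rangle\,\dd s=0
\qquad\forall b\in\mathrm{Lie}(\cK_0).
\end{equation}
By the observation after Theorem 2.3, it says that $v=\dd\Pi^*\zeta$ for a unique
covector $\zeta$ at $\Pi(g)$. The map $\hat\Pi:\cN\to T^*G$, $(g,v)\mapsto\zeta$,
is onto and has smooth local sections through every point. Its fibres are the
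orbits of the action $(g,v)\mapsto(k.gl,\Ad_l^{-1}v)$ of $\cK_0\times\cL$.

Let $P(s,X)$ be a smooth real function on $\bR\times\fg$ that is an
$\Ad$-invariant polynomial in $X$ and satisfies
$P(\gamma s,(-1)^\gamma\gamma X)=P(s,X)$. Then
\[
I_P(\zeta):=\int_0^1P(s,v(s))\,\dd s
\]
is a well defined, smooth, $H$-invariant function on $T^*G$. The choice
$P=\frac{\ell^2}2|X|^2$ gives $\ell^2$ times the kinetic energy of $\eta_\ell$,
which we denote by $\mathcal H$.

\head{Theorem 4.2.}
\emph{The functions $I_P$ Poisson commute. For every $(g,v)\in\cN$ the integral
curve of $I_P$ through $\hat\Pi(g,v)$ is
\begin{equation}\label{flow}
t\mapsto\hat\Pi\big(g\exp(\ri t\,\nabla P(s,v)),\,v\big),
\end{equation}
where $\nabla P$ is the gradient in $X$. In particular, the trajectories of
$\mathcal H$ are projections of geodesics of $\cY$. Let $\zeta$ be a covector at
$e^q$, where no $a\in R$ vanishes at $q$. Let $p\in\fa$ be its restriction to
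$\Sigma$, and let $\mathsf s_{a,j}$ be the $S_{a,j}$ component of its momentum map.
Then at $g=e^{\ri\ell q}$
\begin{equation}\label{lax}
\ell v=p-\sum_{a\in R_+}\sum_j\frac{\ell\,\mathsf s_{a,j}}{\sinh\ell a(q)}\,E_{a,j},
\qquad
\mathcal H=\frac12|p|^2+\frac14\sum_{a\in\bar R}\sum_j\mathsf s_{a,j}^2\,\cP(a(q)).
\end{equation}}

\head{Proof.}
For each $s$, the pair $(g(s),v(s))$ represents a point of $T^*(G^\bC/G)$, whose
canonical one-form is $\lambda_s=\langle v(s),\im g(s)^{-1}\dd g(s)\rangle$.
Since $v=\dd\Pi^*\zeta$, the canonical one-form $\lambda$ of $T^*G$ satisfies
$\hat\Pi^*\lambda=\int_0^1\lambda_s\,\dd s$. Therefore, on every smooth family in
$\cN$,
\begin{equation}\label{sympl}
\hat\Pi^*\dd\lambda=\int_0^1\dd\lambda_s\,\dd s .
\end{equation}
For fixed $s$, the curve under $\hat\Pi$ in (\ref{flow}) is the usual Hamiltonian
flow of the invariant function $P(s,\cdot)$ on $T^*(G^\bC/G)$. It leaves $\Ad_gv$
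unchanged, because $[\nabla P(s,v),v]=0$. So it preserves (\ref{constraint}).
Given a tangent vector to $T^*G$, lift it to a curve in $\cN$ and move that curve
by this flow. On the resulting two-parameter family, integrate Hamilton's
equation over $s$ and use (\ref{sympl}). This shows that (\ref{flow}) solves
Hamilton's equation for $I_P$. Each of these flows fixes $v$ and hence conserves
all the functions $I_P$, so they Poisson commute. Formula (\ref{lax}) follows from
the first relation in (\ref{rad}), applied with $\dd\phi=\zeta$. \QED

\head{Remark 4.3.}
The remaining reduction, that of $T^*G$ by $H$, does not involve the metric.
The elliptic models thus have the same reduced phase spaces as the spin Sutherland
models. They are also reductions of a geodesic flow on the compact manifold
$(G,\eta_\ell)$. The loop $\ell v(s)$ is their Lax matrix, and the position $s$ on
the loop is the spectral parameter.

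\section{Some examples}

\subsection{Elliptic twisted spin models and their spectra}

Let $G$ be simple. In case (T), let $\Theta$ be an involutive, possibly trivial,
Dynkin diagram automorphism, and identify $H$ with $G$. As in \cite{FP}, denote by
$\mathfrak R$ and $\mathfrak W$ the non-zero weights of $\fa$ on the $+1$ and $-1$
eigenspaces of $\Theta$. Let $Y^+_\alpha,Z^+_\alpha$ and $Y^-_\lambda,Z^-_\lambda$
be orthonormal bases of the corresponding real planes, and let $K^-_j$ be an
orthonormal basis of the zero weight space in the $-1$ eigenspace.

The classes in $\bar R$ are $\alpha\in\mathfrak R$, then $\lambda+\pi$ with
$\lambda\in\mathfrak W$, and also $\pi$ if $\Theta\ne\mathrm{id}$. The non-constant
$a\in R$ are the real roots of an affine Lie algebra, so $m_a=2$ and $m_{2a}=0$
\cite{Kac}. Thus (\ref{main}) becomes
\begin{equation}\label{twisted}
\begin{split}
\Delta_{\mathrm{red}}={}&\Delta_\fa+c_0+\cP(\pi)\sum_j\rho(K_j^-)^2
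+\sum_{\alpha\in\mathfrak R_+}\big(\rho(Y^+_\alpha)^2+\rho(Z^+_\alpha)^2\big)\cP(\alpha(q))\\
&+\sum_{\lambda\in\mathfrak W_+}\big(\rho(Y^-_\lambda)^2+\rho(Z^-_\lambda)^2\big)
\cP(\lambda(q)+\pi).
\end{split}
\end{equation}
Replacing $\cP(t)$ by $1/(4\sin^2\frac t2)$ gives, up to an additive constant, the
twisted spin Sutherland operator of \cite[Proposition 3.1]{FP}. We call that operator
$\Delta^0_{\mathrm{red}}$.

\head{Proposition 5.1.}
\emph{Let $\rho$ be irreducible, with $V^M\ne0$. The operators (\ref{twisted}) and
$\Delta^0_{\mathrm{red}}$ have the same domain. List their eigenvalues in decreasing
order, with multiplicities. As $\ell\to0$, corresponding eigenvalues differ by a common
$\ell$-dependent constant plus an error $O(e^{-\pi/\ell})$ that is uniform over the
whole spectrum.}

\head{Proof.}
The density of $\mu$ with respect to the Haar measure is smooth, positive and
invariant. Multiplication by its square root preserves $C^\infty(G,V)^H$, so the
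domains agree. Comparing poles, and mean values on the line $\im t=\pi/(2\ell)$,
we find
\[
\cP(t)=-\frac\ell\pi+\sum_{n\in\bZ}\frac1{4\sin^2\frac12(t+\pi\ri n/\ell)}
=-\frac\ell\pi+\frac1{4\sin^2\frac t2}+O(e^{-\pi/\ell}),
\]
uniformly for real $t$. In (\ref{twisted}) the term $-\ell/\pi$ multiplies the
quadratic Casimir of $\rho$ restricted to $V^M$, which is a scalar. The min-max
principle finishes the proof. \QED

The Clebsch-Gordan description of the spectrum in \cite{FP} therefore labels the
levels of the elliptic models as well. For $G=SU(N)$, $\Theta=\mathrm{id}$ and
$V=S^{nN}\bC^N$ the space $V^M$ is one-dimensional, and (\ref{twisted}) is the
spinless operator
$\Delta_\fa+c_0-n(n+1)\sum_{\alpha>0}|\alpha|^2\cP(\alpha(q))$.

\subsection{Spinless models for all symmetric spaces}

Take case (H) with $\sigma_0=\sigma_1$ and trivial $\rho$. The non-constant elements
of $R$ are $\alpha+\pi n$ with $n\in\bZ$, where $\alpha$ is a restricted root of
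$G/G^{\sigma_0}$, and they have the multiplicity $m_\alpha$. We obtain
\begin{equation}
\Delta_{\mathrm{red}}=\Delta_\fa-\sum_{\alpha>0}\frac{|\alpha|^2}4\,
m_\alpha(m_\alpha+2m_{2\alpha}-2)\,\wp(\alpha(q))+\mathrm{const},
\end{equation}
where $\wp$ has periods $\pi$ and $\pi\ri/\ell$. This is the elliptic counterpart of
the theorem of Olshanetsky and Perelomov \cite{OP78}, with the same coupling
constants.

\subsection{Solution of the classical $A_{N-1}$ model}

Let $G=SU(N)$ and $\Theta=\mathrm{id}$, and fix the momentum on the orbit of
\cite{KKS}. We use the trace form as the scalar product, which does not change the
geodesics. In the centre of mass frame (\ref{lax}) gives
\[
\mathcal H=\frac12\sum_jp_j^2+\mathsf g^2\sum_{j<k}\cP(q_j-q_k),
\]
with an arbitrary real coupling $\mathsf g\ne0$. Here $q=\ri\mathsf Q$ with
$\mathsf Q=\operatorname{diag}(q_j)$, and $\ell v=\ri\mathsf L$ with the Hermitian matrix
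\[
\mathsf L_{jk}(s)=p_j\delta_{jk}+\ri\mathsf g(1-\delta_{jk})
\sum_{n\in\bZ}\frac{\ell\,e^{2\pi\ri ns}}{\sinh\ell(q_j-q_k+2\pi n)} .
\]
This is a form of Krichever's Lax matrix \cite{Kr}.

\head{Proposition 5.2.}
\emph{Evaluate $\mathsf Q$ and $\mathsf L$ at arbitrary initial data. For every real
$t$, the numbers $q_j(t)+2\pi n$, with $n\in\bZ$, are exactly those real $\theta$
for which
\begin{equation}\label{eigen}
e^{\ell\mathsf Q}\,e^{2\ell t\,\mathsf L(s)}\,e^{\ell\mathsf Q}\,\psi(s-\ri\ell)
=e^{2\ell\theta}\,\psi(s+\ri\ell)\qquad(s\in\bR)
\end{equation}
has a non-zero smooth solution $\psi:\bS\to\bC^N$ of period $1$, holomorphic in the
interior.}

\head{Proof.}
By Theorems 2.3 and 4.2, the geodesic $g=e^{-\ell\mathsf Q}e^{-\ell t\mathsf L}$ can be
written as $k.e^{-\ell\mathsf Q(t)}l$ with $k\in\cK$ and $l\in\cL$. The matrix in
(\ref{eigen}) is $(gg^\dagger)^{-1}=k(s+\ri\ell)e^{2\ell\mathsf Q(t)}k(s-\ri\ell)^{-1}$.
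It remains to expand $k^{-1}\psi$ in a Fourier series. \QED

\section{Conclusion}

We have shown that the spin Sutherland models of the Hermann actions on simply
connected groups have elliptic counterparts that come from a free particle under a
hyperpolar action. The configuration space $\cY$ and its Laplace-Beltrami operator
are the same for all elliptic moduli. The modulus enters through the symmetry group
$\cK$, as the width of a strip. The polar decomposition holds at every point of
$\cY$, and this yields both the projection method for all initial data and the
self-adjoint domain of the reduced Hamiltonian.

Some limits of these results should be stated. We have not constructed a Hilbert
space of functions on the whole of $\cY$. The operator $\Delta_\cY$ was defined on
the $\cK_0$-invariant functions, where it determines the scalar product by
Theorem 4.1. The period lattices are rectangular, and the quantum couplings are
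discrete, as they are for polar actions of compact groups. We have not treated the
higher quantum integrals. For $\Theta=\mathrm{id}$ they come from central elements
at the critical level \cite{EFK}, and it would be interesting to realize them on
$\cY$ by a regularization like (\ref{Lap}).

\appendix
\section{Proof of Proposition 2.1}

We use the following case of \cite[Theorem 1]{Don}.
\emph{Let $E$ be a holomorphic vector bundle over a compact connected Riemann surface
with non-empty smooth boundary. Every smooth Hermitian metric on $E$ over the boundary
has a unique smooth extension whose Chern connection is flat.}

Let $\bS^-$ be the part of $\bS$ with $\im z\le0$. The group $\Gamma$ acts on
$\bS^-\times\fg^\bC$: a translation acts by $(z,X)\mapsto(\gamma z,\gamma X)$, and a
reflection by $(z,X)\mapsto(\gamma\bar z,\gamma\bar X)$. The quotient by the
translations is a holomorphic bundle over an annulus. We prescribe the metric
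$|X|^2=\langle X,\bar X\rangle$ on $\bR$, and the metric $|\Ad_{g(s)}^{-1}X|^2$ at
$s-\ri\ell$. These data are $\Gamma$-invariant. By uniqueness, so is their flat
extension. On $\bS^-$ it has the form $|\Phi(z)X|^2$, where
$\Phi:\bS^-\to GL(\fg^\bC)$ is smooth, holomorphic in the interior, and
$\Phi(0)=\mathrm{id}$.

We show that $\Phi$ preserves the Lie bracket, by a minimal vector argument in the
style of \cite{KN}. The function $\log|\det\Phi|$ is harmonic on the annulus and
vanishes on the boundary, so $|\det\Phi|=1$. Let $\mathsf c$ be the bracket tensor.
The function $|\Phi\cdot\mathsf c|^2$ is subharmonic on the annulus and equals
$|\mathsf c|^2$ on the boundary. Hence it is at most $|\mathsf c|^2$.

For the opposite inequality, write $\Phi(z)$ as a unitary operator times $e^{\mathsf B}$,
with $\mathsf B$ Hermitian and traceless. Let $b_i$ be the eigenvalues of $\mathsf B$,
and let $\mathsf c_{ij}^k$ be the structure constants in an orthonormal eigenbasis.
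By the definition and the invariance of the Killing form, the sum of
$|\mathsf c_{ij}^k|^2$ over any two of the indices is $1$. Consequently
\[
|\Phi\cdot\mathsf c|^2=\sum_{i,j,k}|\mathsf c_{ij}^k|^2e^{2(b_k-b_i-b_j)}
\ge\sum_{i,j,k}|\mathsf c_{ij}^k|^2\big(1+2(b_k-b_i-b_j)\big)=|\mathsf c|^2 .
\]
So the holomorphic function $\Phi\cdot\mathsf c$ has constant norm, and is therefore
constant. Thus $\Phi$ takes values in the identity component of
$\mathrm{Aut}(\fg^\bC)$, and $\Phi=\Ad_f$ for a unique $f:\bS^-\to G^\bC$ with
$f(0)=e$.

The boundary conditions say that $f(s)$ and $u(s):=f(s-\ri\ell)g(s)$ lie in $G$.
We extend $f$ to $\bS$ by Schwarz reflection. The $\Gamma$-invariance of the metric
says that the holomorphic map $f(\gamma z)\gamma(f(z))^{-1}$ is $G$-valued, so it is
a constant $c_\gamma$. The last relation in (\ref{fact}) follows from the first two.
Conversely, any pair as in Proposition 2.1 defines a flat metric $|\Ad_fX|^2$ on the
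annulus with the prescribed boundary values. This proves uniqueness.

The linearization of the flatness equation at a solution is, up to a constant factor,
the covariant Laplacian on Hermitian endomorphisms. With Dirichlet conditions it is an
isomorphism $C^{n+2,1/2}\to C^{n,1/2}$ for every $n\ge0$. By the implicit function
theorem and uniqueness, the metric is jointly smooth in $z$ and in any smooth
parameters. The same holds for $f$, which is recovered from the metric by solving a
linear ordinary differential equation, and hence for $u$. \QED

\section{On the measure factor in equation (\ref{measure})}

Both $\cV$ and $\cV_0$ are meromorphic on $\fa^\bC$, with poles only on the
hyperplanes $\ell a(q)\in\pi\ri\bZ$, where $a\in R$ and $\alpha\ne0$. We show that
their difference has no poles and has a full lattice of periods.

\emph{Reflections.}
For such an $a$ put $\alpha^\vee:=2\alpha/|\alpha|^2$ and
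$r_aq:=q-a(q)\alpha^\vee$. Take $T=T_{a,j}$ and $k:=\exp(\pi T/|\alpha|)\in\cK$.
By (\ref{su2}), $\Ad_k\alpha=-\alpha$. Moreover, $\Ad_k$ commutes with $D_{q_0}$
whenever $a(q_0)=0$, since then $D_{q_0}T=0$. Hence
\[
\Ad_kD_q\Ad_k^{-1}=D_{r_aq},\qquad\text{that is,}\qquad kqk^{-1}-k'k^{-1}=r_aq .
\]
The first form shows that $r_a$ preserves $R$ and the multiplicities, and so
preserves $\cV_0$. The second form shows that $e^{sq}k(s)^{-1}$ has the constant left
logarithmic derivative $r_aq$. Thus $k(0)e^qk(1)^{-1}=e^{r_aq}$, which means that
$r_a$ induces an element of $W$.

By (\ref{su2}), $T(0)$, $E(0)$ and $\alpha$ span a copy of $su(2)$ in $\fg$.
Therefore the linear part of every element of $R$ takes an integer value on
$\alpha^\vee$. In particular, the multiples of a non-constant root that lie in $R$
are among $\pm a$ and $\pm2a$ for one $a\in R$.

\emph{Periods.}
Applying (\ref{rad2}) to the constant function $1$ gives
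\[
\cV=\delta^{-1/2}\Delta_\fa\delta^{1/2}-\ell^2\,\cD1 .
\]
Both $\delta$ and $\cD1$ are $W$-invariant functions on the torus $\Sigma$.
So $\cV$ is invariant under all $r_a$ and under translations by the lattice
$\mathsf P:=\{q\in\fa\mid e^q=e\}$. The same is true of $\cV_0$, because
$\alpha(\mathsf P)\subset2\pi\bZ$. Next, the series (\ref{XiB}) and (\ref{measure})
show that $\cV$ and $\cV_0$ are invariant under every translation that changes all
the $\ell a$ by elements of $\pi\ri\bZ$. This includes the translations by
$\frac{\ri}{2\ell}\mathsf P$ and by $\frac{\pi\ri}\ell\alpha^\vee$. Thus
$\cV-\cV_0$ is a function on a compact complex torus. It is invariant under
$q\mapsto r_aq+\frac{\pi\ri n}\ell\alpha^\vee$, which is the reflection in the
hyperplane $\ell a=\pi\ri n$.

\emph{Poles.}
Since the roots are real, only proportional roots can share a pole hyperplane.
Near a generic point of such a hyperplane, $\Xi$ is therefore the sum of a
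holomorphic field and
\[
\Xi_a:=\frac\ell2\big(m_a\coth\ell a+2m_{2a}\coth2\ell a\big)\alpha
\]
for a suitable $a$. From $\coth t\coth2t=1+1/(2\sinh^2t)$ we get
\[
\langle\Xi_a,\Xi_a\rangle+\operatorname{div}\Xi_a=\ell^2|\alpha|^2
\Big(\frac{m_a(m_a+2m_{2a}-2)}{4\sinh^2\ell a}
+\frac{m_{2a}(m_{2a}-2)}{\sinh^22\ell a}\Big)+\mathrm{const}.
\]
These are exactly the terms of $\cV_0$ that belong to $a$ and $2a$. By (\ref{ZV}),
the difference $\cV-\cV_0$ thus has at most a simple pole along the hyperplane.
A function invariant under the reflection in a hyperplane cannot have a simple pole
along it. So $\cV-\cV_0$ is holomorphic outside codimension two, hence on the whole
compact torus, and it is constant. \QED

\begin{thebibliography}{99}

\bibitem{OP78} M.A. Olshanetsky and A.M. Perelomov,
{\it Quantum systems related to root systems, and radial parts of Laplace operators},
Funct. Anal. Appl. \textbf{12} (1978) 121-128

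\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg,
{\it Hamiltonian group actions and dynamical systems of Calogero type},
Comm. Pure Appl. Math. \textbf{31} (1978) 481-507

\bibitem{OP81} M.A. Olshanetsky and A.M. Perelomov,
{\it Classical integrable finite-dimensional systems related to Lie algebras},
Phys. Rept. \textbf{71} (1981) 313-400

\bibitem{FP} L. Feh\'er and B.G. Pusztai,
{\it Twisted spin Sutherland models from quantum Hamiltonian reduction},
J. Phys. \textbf{A41} (2008) 194009

\bibitem{PT} R. Palais and C.-L. Terng,
{\it A general theory of canonical forms},
Trans. Amer. Math. Soc. \textbf{300} (1987) 771-789

\bibitem{OP83} M.A. Olshanetsky and A.M. Perelomov,
{\it Quantum integrable systems related to Lie algebras},
Phys. Rept. \textbf{94} (1983) 313-404

\bibitem{Kr} I.M. Krichever,
{\it Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable
systems of particles}, Funct. Anal. Appl. \textbf{14} (1980) 282-290

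\bibitem{GN} A. Gorsky and N. Nekrasov,
{\it Elliptic Calogero-Moser system from two dimensional current algebra},
{\tt arXiv:hep-th/9401021}

\bibitem{EFK} P.I. Etingof, I.B. Frenkel and A.A. Kirillov Jr.,
{\it Spherical functions on affine Lie groups},
Duke Math. J. \textbf{80} (1995) 59-90, {\tt arXiv:hep-th/9407047}

\bibitem{Kolb} S. Kolb,
{\it Radial part calculations for $\widehat{sl}_2$ and the Heun KZB-heat equation},
{\tt arXiv:1310.0782}

\bibitem{ES} P. Etingof and O. Schiffmann,
{\it Twisted traces of intertwiners for Kac-Moody algebras and classical dynamical
r-matrices corresponding to generalized Belavin-Drinfeld triples},
{\tt arXiv:math/9908115}

\bibitem{LOZ} A. Levin, M. Olshanetsky and A. Zotov,
{\it Geometry of Higgs bundles over elliptic curves related to automorphisms of simple
Lie algebras, Calogero-Moser systems and KZB equations}, {\tt arXiv:1507.04265}

\bibitem{DZ} D. Domanevsky and A. Zotov,
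{\it Spin generalizations of the classical elliptic Calogero-Inozemtsev model and
integrable models of interacting tops associated with the $BC_n$ root system},
{\tt arXiv:2610.37165}

\bibitem{AHP} G. Arutyunov, L. Hardi and D. Polvara,
{\it Elliptic spin Ruijsenaars-Schneider model via the Poisson reduction of the affine
Heisenberg double}, {\tt arXiv:2611.31405}

\bibitem{Terng} C.-L. Terng,
{\it Polar actions on Hilbert space}, J. Geom. Anal. \textbf{5} (1995) 129-150

\bibitem{Freyn} W. Freyn,
{\it Affine Kac-Moody symmetric spaces}, {\tt arXiv:1109.2837}

\bibitem{Don} S.K. Donaldson,
{\it Boundary value problems for Yang-Mills fields},
J. Geom. Phys. \textbf{8} (1992) 89-122

\bibitem{GK} K. Gaw\c{e}dzki and A. Kupiainen,
{\it Coset construction from functional integrals},
Nucl. Phys. \textbf{B320} (1989) 625-668

\bibitem{Sut} B. Sutherland, Beautiful Models, World Scientific, 2004

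\bibitem{HPTT} E. Heintze, R. Palais, C.-L. Terng and G. Thorbergsson,
{\it Hyperpolar actions on symmetric spaces},
in: Geometry, Topology and Physics for Raoul Bott, ed. S.-T. Yau,
International Press, 1995

\bibitem{Kac} V.G. Kac, Infinite Dimensional Lie Algebras, third edition,
Cambridge University Press, 1990

\bibitem{KN} G. Kempf and L. Ness,
{\it The length of vectors in representation spaces},
pp. 233-243 in: Lecture Notes in Mathematics 732, Springer, 1979

\end{thebibliography}
\end{document}
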